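\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\TV}{{\scriptscriptstyle\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}

\title{Quenched cutoff for random walks\\ on dynamic configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

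\maketitle

\begin{abstract}
Sharp results on the mixing of random walks on the dynamic configuration model, in which a fraction $\alpha_n$ of the edges is rewired at each step, have so far concerned the non-backtracking walk, averaged over the graph dynamics. We study the simple random walk in a \emph{fixed} realisation of the dynamics. Under mild conditions on the degrees we prove that, whenever $\alpha_n\to\alpha\in[0,1]$, there is cutoff at time $\log n/\hh(\alpha)$, where $\hh(\alpha)$ is the entropy rate of a walk on a dynamic tree. We then show that rewiring creates cutoff where there was none. For bounded degrees that are at least three, the same asymptotics holds from every initial graph if $\alpha_n\log n\to\infty$. From every 3-edge-connected expander there is cutoff, simultaneously for all starting vertices, if $\alpha_n(\log n)^2\to\infty$. Both thresholds are sharp. For regular graphs, $\hh$ is strictly increasing and concave, and $\hh(\alpha)-\hh(0)$ is of order $\alpha^{2/3}$. The proof rests on an entropy decomposition: until the walk has mixed, its endpoint identifies the rewired edges along its route, and this makes entropy almost additive in time.
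\end{abstract}


\section{Introduction and main results}

\subsection{Motivation and background}

A sequence of Markov chains has \emph{cutoff} when the distance to equilibrium falls from nearly $1$ to nearly $0$ in a period that is negligible compared with the mixing time. For random walks on sparse random graphs with $n$ vertices, the fall usually takes place at the \emph{entropic time}, at which the entropy of the walk reaches $\log n$.

For \emph{static} graphs this picture is well established. It was proved for random regular graphs (Lubetzky and Sly~\cite{LS}), for the configuration model (Ben-Hamou and Salez~\cite{BHS}, Berestycki, Lubetzky, Peres and Sly~\cite{BLPS}, Ben-Hamou, Lubetzky and Peres~\cite{BLP}) and for random digraphs (Bordenave, Caputo and Salez~\cite{BCS}). Expansion alone does not imply cutoff (Lubetzky and Sly~\cite{LS2}), but cutoff appears when a random matching is added to the graph (Hermon, Sly and Sousi~\cite{HSS}, Baran, Hermon, \v{S}arkovi\'c and Sousi~\cite{BHSS}).

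Mixing on \emph{dynamic} random graphs has been studied for dynamical percolation and its relatives (Peres, Stauffer and Steif~\cite{PSS}, Peres, Sousi and Steif~\cite{PSS2}, Sousi and Thomas~\cite{ST}, Cai, Sauerwald and Zanetti~\cite{CSZ}, Galanis, Goldberg and Mifsud~\cite{GGM}). Avena, G\"ulda\c{s}, van der Hofstad and den Hollander~\cite{AGHH} introduced the dynamic configuration model, in which a fraction $\alpha_n$ of the edges is rewired at each step. They showed that the non-backtracking walk mixes in time of order $1/\sqrt{\alpha_n}$, without cutoff, when $\alpha_n(\log n)^2\to\infty$. Slower rewiring and other rewiring rules were treated in~\cite{AGHH2,AGHHN}.

The results of~\cite{AGHH,AGHH2,AGHHN} are \emph{annealed}: the law of the walk is averaged over the evolution of the graph. When many walkers move on one evolving network, their distribution is instead the \emph{quenched} law, in which the evolution is fixed. The quenched problem, worst-case initial conditions and the walk with backtracking are all raised as open directions in~\cite[Section~1.4]{AGHH}. The closest quenched cutoff results that we know of are by Caputo and Quattropani~\cite{CQ}, for a walk that passes once from a random digraph to an independent one, and by Yao and Zhang~\cite{YZ}, for repeated averaging on a fixed random regular graph.

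In the present paper we determine the quenched mixing time of the walk with backtracking, at every speed of the dynamics (Theorem~\ref{thm:main}). We also find how much rewiring is needed to force cutoff when the initial graph is chosen by an adversary (Theorem~\ref{thm:worst}), and, for regular graphs, by how much the dynamics accelerates the walk (Theorem~\ref{thm:rate}).

\subsection{Model}

Let $V$ be a set of $n$ vertices. Vertex $v$ carries a set $H(v)$ of $d(v)$ half-edges. We write $H$ for the set of all half-edges, $v(a)$ for the vertex of $a\in H$, and $|H|=\ell=2m$. A \emph{configuration} is an involution $\eta$ of $H$ without fixed points. We view it as a multigraph with edges $\{a,\eta(a)\}$. Put $\pi(v)\coloneqq d(v)/\ell$. Intervals of times are intervals of integers.

\subsubsection{Configuration model}

The configuration model is the uniform distribution on configurations. Let $D_n$ be the degree of a uniformly chosen vertex.

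\begin{cond}[{\bf Regularity of degrees}]
\label{cond:deg}
$\mbox{}$
\begin{itemize}
\item[{\rm (R1)}] $\ell$ is even and $\ell=\Theta(n)$.
\item[{\rm (R2)}] $\sum_{v}d(v)^2=O(n)$.
\item[{\rm (R3)}] $d(v)\geq2$ for all $v$.
\item[{\rm (R4)}] $D_n$ converges in distribution to a limit $D$ with $\prob(D\geq3)>0$.
\end{itemize}
\end{cond}

\noindent
Conditions (R1)--(R3) are those of~\cite{AGHH}. Condition (R4) allows us to name the limiting constant, and excludes graphs that consist essentially of paths. Let $D^*$ be the size-biased version of $D$.

\subsubsection{Dynamic configuration model}

Fix $k=k_n\in[0,m]$ and put $\alpha_n\coloneqq k/m$. Given $C_{t-1}$, select a uniform set of $k$ of its edges, and let $R_t$ be the set of their $2k$ half-edges. The configuration $C_t$ agrees with $C_{t-1}$ outside $R_t$ and is a uniform pairing on $R_t$. We write $\omega$ for the whole trajectory, including $C_0$ and the sets $R_t$.

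\subsubsection{Random walk on the dynamic configuration model}

At step $t$ the walk chooses $a_t\in H(X_{t-1})$ uniformly, sets $b_t\coloneqq C_t(a_t)$ and moves to $X_t\coloneqq v(b_t)$. The transition matrix $P_t$ of this step is reversible with respect to $\pi$. Put $P_{s,t}\coloneqq P_{s+1}\cdots P_t$. For an initial distribution $\mu$, we write $\prob^\omega_\mu$ for the law of the walk given $\omega$, and $\prob_\mu$ for the joint law of $\omega$ and the walk.

\begin{definition}[{\bf Quenched mixing time}]
For $x\in V$ and $\varepsilon\in(0,1)$, let
\[
\cD^\omega_x(t)\coloneqq\|P_{0,t}(x,\cdot)-\pi\|_{\TV},\qquad
\tmix(\varepsilon;\omega,x)\coloneqq\inf\{t\colon\,\cD_x^\omega(t)\leq\varepsilon\}.
\]
\end{definition}

\noindent
Here $\|\mu-\nu\|_{\TV}=\frac12\sum_y|\mu(y)-\nu(y)|$. Note that $t\mapsto\cD^\omega_x(t)$ is non-increasing.

\subsubsection{Dynamic tree}

A \emph{half-tree} is a Galton--Watson tree with offspring distribution $D^*-1$ and with one loose half-edge at its root. Let $\cT_0$ consist of a root of degree $D^*$ with an independent half-tree attached to each of its half-edges. Given the forest $\cT_{t-1}$, cut each edge independently with probability $\alpha$, and attach a new independent half-tree to each of the loose half-edges so created. This gives $\cT_t$. Let $\tilde X$ be the simple random walk that starts at the root and takes its $t$-th step in $\cT_t$. We write $\cH$ for Shannon entropy.

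\begin{definition}[{\bf Entropy rate}]
For $\alpha\in[0,1]$, let
\[
\hh_t(\alpha)\coloneqq\cH\big(\tilde X_t\mid\cT_0,\dots,\cT_t\big),\qquad
\hh(\alpha)\coloneqq\inf_{t\geq1}\hh_t(\alpha)/t .
\]
\end{definition}

\noindent
By Lemma~\ref{lem:local} below, the infimum is also the limit as $t\to\infty$.

\subsection{Main theorems}

Our first result concerns typical initial conditions. It puts no restriction on the speed of the dynamics.

\begin{theorem}[{\bf Quenched cutoff at every speed}]
\label{thm:main}
Suppose that Condition~{\rm\ref{cond:deg}} holds and that $\alpha_n\to\alpha\in[0,1]$. Let $C_0$ be uniform, and let $x$ have law $\pi$, independently of $\omega$. Then $\hh(\alpha)\in(0,\infty)$ and, for every $\varepsilon\in(0,1)$,
\begin{equation}
\label{eq:main}
\frac{\tmix(\varepsilon;\omega,x)}{\log n}\longrightarrow\frac{1}{\hh(\alpha)}\qquad\text{in probability.}
\end{equation}
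\end{theorem}

Next let $C_0=\eta$ be deterministic. A sequence of configurations is an \emph{expander} if the non-trivial eigenvalues of its transition matrices have modulus bounded away from $1$. A configuration is \emph{3-edge-connected} if at least three edges leave every non-empty proper subset of $V$.

\begin{theorem}[{\bf Arbitrary initial graphs}]
\label{thm:worst}
Suppose that all degrees lie in $[3,\Delta]$ for a constant $\Delta$, and let $\varepsilon\in(0,1)$.
\begin{itemize}
\item[{\rm (a)}] If Condition~{\rm\ref{cond:deg}} holds, $\alpha_n\to\alpha$ and $\alpha_n\log n\to\infty$, then \eqref{eq:main} holds for every sequence of initial conditions $(\eta,x)$.
\item[{\rm (b)}] If $\eta$ is a 3-edge-connected expander and $\alpha_n(\log n)^2\to\infty$, then there is a deterministic $t_n=\Theta(\log n)$, not depending on $\varepsilon$, such that
\[
\max_{x\in V}\Big|\frac{\tmix(\varepsilon;\omega,x)}{t_n}-1\Big|\longrightarrow0\qquad\text{in probability.}
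\]
\item[{\rm (c)}] Both thresholds are sharp. If $\alpha_n\log n=O(1)$, then there are $(\eta,x)$ with
\[
\liminf_{n\to\infty}\prob\big(\tmix(\varepsilon;\omega,x)>A\log n\big)>0\qquad\text{for every }A<\infty.
\]
Moreover, there are a 3-edge-connected expander $\eta$ with $\Delta=9$ and a vertex $x$ such that, whenever $\alpha_n(\log n)^2=O(1)$, for some $\varepsilon'>0$,
\[
\liminf_{n\to\infty}\prob\big(\tmix(\varepsilon';\omega,x)>2\,\tmix(1-\varepsilon';\omega,x)\big)>0.
\]
\end{itemize}
\end{theorem}

\noindent
In (a) the initial graph need not be connected. In (b) the fraction of edges that is rewired before the walk has mixed may tend to zero.

\begin{theorem}[{\bf Dependence on the speed}]
\label{thm:rate}
Under Condition~{\rm\ref{cond:deg}}, $\hh$ is continuous on $[0,1]$, and $\hh(\alpha)<\hh(1)=\expec(\log D^*)$ for $\alpha<1$. If $D$ equals a constant $d\geq3$, then $\hh$ is concave and strictly increasing, $\hh(0)=\frac{d-2}{d}\log(d-1)$, and there is a $c=c(d)>0$ such that
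\begin{equation}
\label{eq:twothirds}
c\,\alpha^{2/3}\leq\hh(\alpha)-\hh(0)\leq c^{-1}\alpha^{2/3},\qquad\alpha\in[0,1].
\end{equation}
\end{theorem}

\subsection{Discussion}

{\bf 1.}
The quenched picture differs sharply from the annealed one in~\cite{AGHH,AGHH2}, where fast rewiring destroys cutoff and changes the order of the mixing time. Here cutoff survives at all speeds. If $\alpha_n\to0$, then the constant is $1/\hh(0)$, which is the static constant of~\cite{BLPS}. For cubic graphs, the mixing time decreases strictly and continuously from $3\log_2n$ to $\log_3n$ as $\alpha$ runs from $0$ to $1$.

\medskip\noindent
{\bf 2.}
The condition in Theorem~\ref{thm:worst}(b) is exactly the condition of fast dynamics in~\cite{AGHH}. It says that a path of length $\log n$ contains many rewired edges. There it removes annealed cutoff, while here it produces quenched cutoff. A static analogue is in~\cite{BHSS}, where a random matching with weight $\gg1/\log n$ is added to an expander. In our setting edges are also removed, and the chain is inhomogeneous in time.

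\medskip\noindent
{\bf 3.}
Behind Theorem~\ref{thm:rate} lies an exact identity (Lemma~\ref{lem:observe}). As far as entropy is concerned, rewiring an edge of a regular tree is the same as \emph{observing} on which side of that edge the walk is. If the position of the walk along its ray is known up to $w$ edges, then informative observations arrive at rate $\alpha w$, while diffusion restores the uncertainty in time $w^2$. The balance $w=\alpha^{-1/3}$ explains \eqref{eq:twothirds}.

\medskip\noindent
{\bf 4.}
In Theorems~\ref{thm:main} and~\ref{thm:worst}(a) the starting vertex is chosen without looking at $\omega$. In this generality that is necessary. In the first case the graph may contain long paths. In the second case, if $\eta$ consists of small components and $\alpha_n\to0$, then some of these stay isolated for much longer than $\log n$.

\medskip\noindent
{\bf 5.}
Several ingredients come from earlier work. That the walk restarts when it crosses a rewired edge is the idea of~\cite{AGHH}. Deducing mixing from a small entropy deficit and a Poincar\'e inequality is in the spirit of Ozawa~\cite{Oz} and Salez~\cite{Sa}. The cycle structure in Lemma~\ref{lem:oneshot} is that of Diaconis and Holmes~\cite{DH} and Olesker-Taylor~\cite{OT}, the pruning in Lemma~\ref{lem:poinc} is standard (see e.g.~\cite{KLVZ}), and the example in Theorem~\ref{thm:worst}(c) uses the stretched trees of~\cite{LS2}. The main step is the decoding argument in Lemma~\ref{lem:additive}. It replaces the usual coupling of a polynomially large part of the graph with a tree.

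\medskip\noindent
{\bf 6.}
We do not determine the width of the cutoff window, and we do not know whether $\hh$ is increasing for non-regular degrees. Vertices of degree one and the joint process of graph and walk are not treated.

\subsection{Outline}

Section~\ref{sec:dec} states the key proposition, which concerns a stationary starting vertex, and deduces Theorem~\ref{thm:main}. Section~\ref{sec:path} collects pathwise estimates, Section~\ref{sec:exp} deals with expansion, and Section~\ref{sec:regen} constructs regeneration times. The key proposition is proved in Section~\ref{sec:add}. Theorems~\ref{thm:worst} and~\ref{thm:rate} are proved in Sections~\ref{sec:worst} and~\ref{sec:rate}.


\section{Entropy decomposition}
\label{sec:dec}

We observe all processes up to time $T\coloneqq\lceil M\log n\rceil$, with $M$ a large constant. The letter $c$ denotes a positive constant that may change from line to line, $\|\cdot\|$ is the norm in $L^2(\pi)$, and \emph{whp} means with probability tending to $1$. By Condition~\ref{cond:deg}, or by boundedness of the degrees,
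\begin{equation}
\label{eq:moments}
\sum_v\pi(v)d(v)=O(1),\qquad\sum_v\pi(v)^2=O(1/n).
\end{equation}
Hence $\log d(v)$ has bounded moments under $\pi$, $\max_v\pi(v)=O(n^{-1/2})$, and every set of $o(n)$ vertices has $\pi$-mass $o(1)$.

Let $Q_t(S,S')\coloneqq\sum_{x\in S,y\in S'}\pi(x)P_t^2(x,y)$. We use two expansion properties, the first of which involves a burn-in time $s_0=o(\log n)$:
\begin{itemize}
\item[(E1)] For every $\delta\in(0,\frac14)$ there is a $c(\delta)>0$ such that, for every $M$, whp $Q_t(S,S^c)\geq c(\delta)$ for all $t\in[s_0,T]$ and all $S$ with $\delta\leq\pi(S)\leq\frac12$.
\item[(E2)] There is a $c>0$ such that, for every $M$, whp at least $c|S|$ edges of $C_t$ leave $S$, for all $t\in[0,T]$ and all $S$ with $|S|\leq n^{1/100}$.
\end{itemize}
We treat three regimes at once:
\begin{itemize}
\item[(I)] The hypotheses of Theorem~\ref{thm:main} hold. We take $s_0=0$.
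\item[(II)] The hypotheses of Theorem~\ref{thm:worst}(a) hold. We take $s_0$ with $\alpha_ns_0\to\infty$.
\item[(III)] $C_0=\eta$ is deterministic, the degrees lie in $[3,\Delta]$, $\alpha_n(\log n)^2\to\infty$, $\alpha_n\log n=O(1)$, and (E1)--(E2) hold. We take $s_0$ with $\alpha_ns_0^2\to\infty$.
\end{itemize}
For $s\leq t$, define
\[
\cH_{s,t}\coloneqq\cH(X_t\mid X_s,\omega)\ \text{ under }\prob_\pi,\qquad
\cD_{s,t}\coloneqq\expec\sum_x\pi(x)\|P_{s,t}(x,\cdot)-\pi\|_{\TV}.
\]

\begin{proposition}[{\bf Cutoff from a stationary vertex}]
\label{prop:key}
Consider any of the three regimes, let $M$ be large enough, and let $s_0\leq s=o(\log n)$. There is a deterministic $t_n$ with $c\log n\leq t_n\leq T/3$ such that the following holds. For every $\beta\in(0,1)$ there is a $\gamma>0$ such that, with $t_\pm\coloneqq\lfloor(1\pm\beta)t_n\rfloor$,
\begin{align}
\prob_\pi\big(P_{s,t_-}(X_s,X_{t_-})<n^{-1+\gamma}\big)&=o(1),\label{eq:keylow}\\
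\cD_{s,t_+}&=o(1).\label{eq:keyup}
\end{align}
In regimes {\rm(I)} and {\rm(II)}, $\hh(\alpha)\in(0,\infty)$ and $t_n=[1+o(1)]\log n/\hh(\alpha)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s=0$. The set $\{y\colon P_{0,t_-}(x,y)\geq n^{-1+\gamma}\}$ has at most $n^{1-\gamma}$ elements, so its $\pi$-mass is $o(1)$. By \eqref{eq:keylow}, $\cD^\omega_x(t_-)\to1$ in probability. By \eqref{eq:keyup}, $\cD^\omega_x(t_+)\to0$ in probability. Since $\beta$ is arbitrary, \eqref{eq:main} follows.
\end{proof}

To prove the proposition we cut time into blocks of length $L$, with $1\ll L\ll\log n$. Put
\[
r_j\coloneqq s+jL,\qquad\Sigma_K\coloneqq\sum_{j=1}^K\cH_{r_{j-1},r_j}.
\]
By the Markov property and the chain rule,
\begin{equation}
\label{eq:decomp}
\cH_{s,r_K}=\Sigma_K-\cH\big(X_{r_1},\dots,X_{r_{K-1}}\mid X_s,X_{r_K},\omega\big).
\end{equation}
We will show that the last term is $o(\log n)$ as long as $\Sigma_K\leq(1-\gamma)\log n$.


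\section{Pathwise probabilities}
\label{sec:path}

The times at which a half-edge is rewired split $[0,T]$ into intervals, each rewiring time being the first point of a new interval. We call these the \emph{lifetimes} of the half-edge, and write $H_I$ for the set of half-edges that have $I$ as a lifetime. From now on an edge of the trajectory is a pair of half-edges together with their common lifetime. If $C_0$ is deterministic, then the edges whose lifetime contains $0$ are \emph{old} and all others are \emph{new}. If $C_0$ is uniform, then all edges are new.

Given $R=(R_1,\dots,R_T)$, a trajectory is the same thing as a pairing of each $H_I$, with the old edges prescribed. All trajectories have the same probability. Hence, \emph{given $R$, the new edges form independent uniform pairings of their sets $H_I$}. Call a new edge with lifetime $I$ \emph{free} if $|H_I|\geq\ell/(\log n)^6$. There are at most $(T+1)^2$ intervals, so the number of new edges that are not free is $O(n/(\log n)^4)$.

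The \emph{trace} of a walk is the multigraph formed by the edges it crosses. Loops and double edges count as cycles.

\begin{lemma}[{\bf No cycles through free edges}]
\label{lem:cycle}
Let $N\leq3T$ and $t_1,\dots,t_N\in[0,T]$. Let $Y$ be the walk that starts from $\pi$ and takes its $i$-th step in $C_{t_i}$. Then whp all new edges crossed by $Y$ are free, and the probability that a free edge lies on a cycle of the trace is $O((\log n)^{10}/n)$.
\end{lemma}

\begin{proof}
Given $\omega$, the half-edge chosen at each step is uniform on $H$. This gives the first claim.

Suppose that $e$ lies on a cycle of the trace. Then there is a closed stretch of the walk whose first and last crossings of $e$ have the same direction (they may coincide). This is clear if $e$ is a loop, or if two successive crossings of $e$ have the same direction. Otherwise the crossings alternate, and they cut the walk into pieces that are attached alternately to the two ends of $e$. Since $e$ is not a bridge, two pieces attached to different ends share a vertex. The stretch between these two visits is closed and crosses $e$ an odd number of times, as required.

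Fix the two ends of the stretch and the times of these two crossings, in at most $N^4$ ways, and condition on $R$. The stretch starts at a vertex $v$, follows a path $\xi$, and crosses $e$ from a half-edge $a$ to a half-edge $b$. After its last crossing it follows a path $\xi'$ from $v(b)$ to $v$. Neither $\xi$ nor $\xi'$ uses $e$. Let $q(\xi)$ be the probability of following $\xi$ when its edges are present. We bound the probability of the middle part by $1$, and obtain the bound
\[
\sum_{v,\xi,a,b,\xi'}\pi(v)\,\frac{q(\xi)}{d(v(a))}\,q(\xi')\,\prob(\xi,\xi',e\text{ are present}\mid R).
\]
Since $e$ is free, the last factor is at most $2\ell^{-1}(\log n)^6\,\prob(\xi,\xi'\text{ are present}\mid R)$. For fixed $\omega$ and $v$, the sum of $q(\xi)/d(v(a))$ over present $\xi$ and over $a$ is at most $1$. The sum of $q(\xi')$ over $b$ and present $\xi'$ is at most $d(v)$, because the measure $d(\cdot)$ is invariant. Now use \eqref{eq:moments}.
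\end{proof}

To \emph{relabel} a configuration $\zeta$ by a permutation $g$ of $H$ is to replace it by $g\zeta g^{-1}$. If $g$ moves only half-edges in $F$, then the edges that do not meet $F$ are unchanged.

\begin{lemma}[{\bf Concentration}]
\label{lem:conc}
Let $\Phi$ be a function of $(C_0,\dots,C_T)$. Suppose that there are weights $m_a(\omega)\geq0$ with $\sum_{a\in H}m_a(\omega)^2\leq\kappa$ such that
\[
|\Phi(\omega)-\Phi(\omega')|\leq\sum_{a\in F}m_a(\omega)
\]
whenever $\omega'$ arises from $\omega$ by relabelling, from some time onwards, by a permutation of a set $F$ with $|F|\leq4$. Then $\prob(|\Phi-\expec\Phi|>\varepsilon)\leq2\exp(-c\varepsilon^2/(T\kappa))$.
\end{lemma}

\begin{proof}
List the half-edges so that positions $2i-1$ and $2i$ are paired. One step of the dynamics is realised by permuting the $m$ pairs uniformly, and then permuting the first $2k$ positions uniformly. A uniform $C_0$ requires one more permutation. Composing any of these independent permutations with a transposition of two positions, or two pairs, is a relabelling as in the statement.

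For a uniform permutation $\sigma$ of $N$ objects and any real function $f$, the modified logarithmic Sobolev inequality for random transpositions (see Goel~\cite{Go}) gives
\[
\Ent(e^f)\leq\frac{A}{N}\,\expec\Big[e^{f(\sigma)}\sum_{i<j}\big(f(\sigma)-f(\sigma\circ(ij))\big)^2\Big],
\]
with $A$ an absolute constant and $\Ent(g)\coloneqq\expec(g\log g)-\expec(g)\log\expec(g)$. For $f=\theta\Phi$ the sum is $O(N\theta^2\kappa)$. Tensorisation gives $\Ent(e^{\theta\Phi})\leq O(T\kappa\theta^2)\,\expec(e^{\theta\Phi})$ for all real $\theta$, and Herbst's argument gives the claim.
\end{proof}

Under $\prob_\pi^\omega$, the walk crosses an edge containing a given half-edge with probability at most $2T/\ell$. A relabelling as above therefore changes the law of the path by $O(T/n)$ in total variation. It changes the entropy of $(X_s,X_t)$, which takes at most $n^2$ values, by $O((\log n)^2/n)$. Consequently, with probability $1-O(e^{-n^{1/4}})$, each of the following is within $n^{-1/3}$ of its mean: the $\prob^\omega_\pi$-probability of a given set of paths, the entropy of $X_t$ given $X_s$ under $\prob^\omega_\pi$, and the fraction of edges that $C_t$ shares with a given configuration.

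For the last lemma of this section, let $C_0=\eta$ be deterministic. The law of $\omega$ is then invariant under relabelling by the group $\Gamma_\eta$ of permutations that commute with $\eta$. Say that step $u$ \emph{touches} the edges of $\eta$ that contain $a_u$ or $b_u$. Call step $u$ \emph{fresh} if the edge of $\eta$ that contains $b_u$ was not touched earlier and does not contain $a_u$. A fresh step crosses a new edge for the first time.

Let $Z_1,Z_2,\dots$ be uniform half-edges, independent of each other and of everything else, and put
\[
F_u\coloneqq\{b_u,\eta(b_u),Z_u,\eta(Z_u)\}.
\]
Let $P^F=(P^F_t)_{t\leq T}$ be the transition matrices of the walk that is killed when it crosses an edge meeting $F$.

\begin{lemma}[{\bf A fresh step lands at a uniform half-edge}]
\label{lem:exchange}
Let $A$ be an event determined by $a_1,b_1,\dots,a_{u-1},b_{u-1},a_u$ and $Z_1,\dots,Z_{u-1}$, and let $\varphi$ take values in $[0,1]$. For any initial distribution $\mu$,
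\[
\expec_\mu\Big[\one_A\one_{\{u\text{ is fresh}\}}\big\{\varphi(X_u,P^{F_u})-\varphi(v(Z_u),P^{F_u})\big\}\Big]=O(T/\ell).
\]
\end{lemma}

\begin{proof}
Fix $a_1,b_1,\dots,a_u$ and $Z_1,\dots,Z_{u-1}$. Let $U$ be the set of half-edges whose edge in $\eta$ contains none of $a_1,b_1,\dots,a_u$. Step $u$ is fresh exactly when $b_u\in U$, and $\prob(Z_u\notin U)\leq4T/\ell$. For $b,z\in U$, let $g\in\Gamma_\eta$ exchange $b$ with $z$ and $\eta(b)$ with $\eta(z)$. Relabelling by $g$ preserves the law of $\omega$, the presence of the fixed path, and $P^F$ for $F=\{b,\eta(b),z,\eta(z)\}$. It maps $\{C_u(a_u)=b\}$ to $\{C_u(a_u)=z\}$. So the contribution of $(b_u,Z_u)=(b,z)$ to the first term equals that of $(b_u,Z_u)=(z,b)$ to the second.
\end{proof}


\section{Expansion of the dynamic configuration model}
\label{sec:exp}

We first compare many rewiring steps with a single one. Let $\hat C^j$ be obtained from $\eta$ by rewiring $j$ uniformly chosen edges at once. In particular, $\hat C^m$ is uniform.

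\begin{lemma}[{\bf Rewiring in one go}]
\label{lem:oneshot}
Suppose that $C_0=\eta$ and $\alpha_n(\log n)^2\to\infty$. Uniformly in $t\in[1,T]$ and $j\in[k,m]$, we can couple $C_t$ and $\hat C^j$ so that, with probability $1-o(1/\log n)$, they differ in at most $2|m-j-(1-\alpha_n)^tm|+o(n)$ edges.
\end{lemma}

\begin{proof}
The union of $\eta$ and a configuration $\zeta$ splits $H$ into alternating cycles, and their lengths determine the $\Gamma_\eta$-orbit of $\zeta$. Let $f(\zeta)$ be the number of common edges and $g(\zeta)$ the number of other cycles. Two cycles can be merged by changing two edges of $\zeta$. Hence the orbit of $\zeta'$ contains a configuration that differs from $\zeta$ in at most $2(g(\zeta)+g(\zeta')+|f(\zeta)-f(\zeta')|)$ edges. Both laws are $\Gamma_\eta$-invariant, so relabelling this pair by a uniform element of $\Gamma_\eta$ gives a coupling. It remains to estimate $f(C_t)$ and $g(C_t)$. The same estimates apply to $\hat C^j$, which is one step of the dynamics with $j$ in place of $k$.

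By considering the last rewiring of a half-edge $a$, we see that
\begin{equation}
\label{eq:common}
0\leq\prob(C_t(a)=\eta(a))-(1-\alpha_n)^t\leq1/(2k-1).
\end{equation}
Together with Lemma~\ref{lem:conc}, this controls $f(C_t)$. Each cycle counted by $g(C_t)$ contains a new edge. There are $O(n/(\log n)^2)$ cycles that are longer than $(\log n)^2$ or contain a new edge that is not free. Given $R$, start from a half-edge $a$ of a free edge and reveal its cycle one pair at a time, beginning with $\eta(a)$. At each stage the chance of returning to $a$ is at most $2(\log n)^6/\ell$. Hence $\expec\,g(C_t)=O(n/(\log n)^2)$, and Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[{\bf Expansion}]
\label{lem:expansion}
Property {\rm(E1)} holds in regimes {\rm(I)} and {\rm(II)}. Under the hypotheses of Theorem~{\rm\ref{thm:worst}(b)}, both {\rm(E1)}, with $s_0=0$, and {\rm(E2)} hold.
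\end{lemma}

\begin{proof}
\emph{Large sets.} A \emph{colouring} is a map $\sigma=(\sigma_1,\sigma_2)\colon V\to\{0,1\}^2$. It is \emph{balanced} if $S=\{\sigma_1=1\}$ satisfies $\delta\leq\pi(S)\leq\frac12$. An edge is \emph{compatible} if its ends have colours $(i,i')$ and $(i',i)$ for some $i,i'$. Consider a configuration $\zeta$ with transition matrix $P$, and define $Q$ accordingly. Then $Q(S,S^c)=\sum_v\pi(v)P(v,S)P(v,S^c)$, while the fraction of half-edges $a$ with $\sigma_2(v(a))\neq\sigma_1(v(\zeta(a)))$ is $\sum_v\pi(v)|\sigma_2(v)-P(v,S)|$. So the number of incompatible edges, minimised over $\sigma_2$, lies between $\frac12\ell Q(S,S^c)$ and $2\ell Q(S,S^c)$.

In regime (I) each $C_t$ is uniform. In view of Lemma~\ref{lem:oneshot}, it therefore suffices to find $\varepsilon=\varepsilon(\delta)>0$ such that, with probability $1-e^{-cn}$, every balanced colouring has more than $\varepsilon\ell$ incompatible edges in $\hat C^j$. There are two cases: (i) $j=m$ and Condition~\ref{cond:deg} holds; (ii) $j$ is arbitrary and $\eta$ is a 3-edge-connected expander.

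Condition on the set $W$ of rewired half-edges. Fix $B\subseteq H$ with $|B|\leq2\varepsilon\ell$ and a balanced $\sigma$, and consider the event that $B$ is the union of the incompatible edges. We may assume that it has positive probability. Let $W'=W\setminus B$, $w=|W'|$, and let $w_i=p_iw$ be the number of half-edges in $W'$ whose vertex has colour $i$. Then $p_{01}=p_{10}$, and $W'$ has at most $\prod_i\sqrt{w_i!}$ compatible pairings, out of $(w-1)!!\geq\sqrt{w!/w}$. Since $\prod_iw_i!/w!\leq(w+1)^4\prod_ip_i^{w_i}$, the event has probability at most
\begin{equation}
\label{eq:first}
(\ell+1)^3\prod_{a\in W'}p_{\sigma(v(a))}^{1/2}.
\end{equation}
Call the components formed by the edges of $\eta$ outside $W\cup B$ \emph{clusters}, and let $w(U)$ be the number of half-edges of $W'$ in a cluster $U$. On a cluster, $\sigma$ is determined by its value at one vertex, and $p_{\sigma(\cdot)}$ is constant. For fixed $B$ and $p$, the sum of \eqref{eq:first} over $\sigma$ is therefore at most
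\begin{equation}
\label{eq:second}
(\ell+1)^3\prod_U\sum_ip_i^{w(U)/2}\leq(\ell+1)^3\,4^{|\{U\colon w(U)\leq1\}|}\,(\max_ip_i)^{\frac12\sum_U(w(U)-2)_+}.
\end{equation}
We claim that, for a constant $c_1>0$ and all small $\varepsilon$,
\begin{equation}
\label{eq:three}
|\{U\colon w(U)\leq1\}|\leq|B|,\qquad\max_ip_i\leq1-c_1,\qquad\sum_U(w(U)-2)_+\geq c_1\ell.
\end{equation}
In case (i) the clusters are the vertices, and \eqref{eq:three} follows from (R3), balance and (R4), respectively. In case (ii), $\sigma$ has at least $c_0\ell$ incompatible edges in $\eta$, because $\eta$ is an expander. All but at most $|B|$ of them lie within $W'$. Each has an end whose colour is not $00$ and an end whose colour is not $11$. This gives the second bound, and also $w\geq c_0\ell$. By 3-edge-connectedness, every cluster that does not meet $B$ has $w(U)\geq3$. This gives the first bound, and shows that the sum in the third is at least $(w-2|B|)/3$.

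There are polynomially many choices of $p$, and $e^{O(\varepsilon\log(1/\varepsilon))\ell}$ choices of $B$. For small $\varepsilon$, the sum of \eqref{eq:second} over them is exponentially small.

\emph{Small sets.} Let $1\leq|S|\leq n^{1/100}$, and suppose that $q$ edges of $\eta$ leave $S$. Then $|S|=O(q)$, and $S$ has at most $q/3$ components in $\eta$. So there are at most $e^{O(q)}n^{q/3}$ such sets. If fewer than $q/10$ edges of $C_t$ leave $S$, then $C_t$ has $i=\lceil0.45q\rceil$ new edges inside $S$. Any $i$ given pairs are formed at given times with probability at most $k^{-i}$. Hence this happens with probability at most $(\Delta^2|S|^2T/k)^i\leq n^{-0.43q}$. The sum over $S$, $q\geq3$ and $t$ is $o(1)$.
\end{proof}

From now on we work in any of the three regimes, so that (E1) holds.

\begin{lemma}[{\bf Entropy production}]
\label{lem:poinc}
For every $\delta\in(0,\frac14)$ there is a $c_\delta>0$, not depending on $M$, such that:
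\begin{itemize}
\item[{\rm (a)}] Whp, for each $t\in[s_0,T]$ there is a set $A_t$ with $\pi(A_t)\geq1-\delta$ such that, for all $f\colon V\to\mathbb R$, with $\bar f$ the $\pi$-average of $f$ over $A_t$,
\[
\|f\|^2-\|P_tf\|^2\geq c_\delta\sum_{v\in A_t}\pi(v)(f(v)-\bar f)^2 .
\]
\item[{\rm (b)}] For large $n$ and $s_0\leq r<t\leq T$, $\ \cD_{r,t}^2\leq4\delta+(\cH_{r,t}-\cH_{r,t-1})/c_\delta$.
\end{itemize}
Moreover:
\begin{itemize}
\item[{\rm (c)}] If $N$ is fixed and $L\to\infty$, then $\sup\|\mu P_{r,r+L}-\pi\|_{\TV}\to0$ in probability, where the supremum is over $r\in[s_0,T-L]$ and probability measures $\mu\leq N\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $c=c(\delta)$. Let $S_0$ be a maximal set with $\pi(S_0)\leq\frac12$ and $Q_t(S_0,S_0^c)\leq c\pi(S_0)$. By (E1), $\pi(S_0)<\delta$. Put $A_t=S_0^c$, and let $S\subseteq A_t$ be non-empty with $\pi(S)\leq\frac12$. If $\pi(S\cup S_0)\leq\frac12$, then maximality gives $Q_t(S,A_t\setminus S)\geq c\pi(S)$. Otherwise $\pi(S)\geq\delta$, and (E1) gives $Q_t(S,A_t\setminus S)\geq c-c\delta\geq c\pi(S)$. Since $\|f\|^2-\|P_tf\|^2$ is the Dirichlet form of $P_t^2$, the claim follows from Cheeger's inequality for the restriction of $P_t^2$ to $A_t$.

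(b), (c) Let $f$ be a probability density with respect to $\pi$, and put $g=\sqrt f$. After step $t$ the density is $P_tf$. By Jensen's inequality, $\Ent_\nu(g^2)\geq\Var_\nu(g)$ for every probability measure $\nu$. Taking $\nu=P_t(v,\cdot)$ and averaging over $v$, we get
\[
\Ent_\pi(f)-\Ent_\pi(P_tf)\geq\|g\|^2-\|P_tg\|^2\geq0 .
\]
By Cauchy--Schwarz, $\|f\pi-\pi\|_{\TV}^2\leq\Var_\pi(g)\leq\|g-\bar g\|^2$. Outside $A_t$ we use $(g-\bar g)^2\leq f+2$. On the event in (a), this gives
\begin{equation}
\label{eq:diss}
\|f\pi-\pi\|_{\TV}^2\leq\frac{\Ent_\pi(f)-\Ent_\pi(P_tf)}{c_\delta}+\sum_{v\notin A_t}\pi(v)f(v)+2\delta .
\end{equation}
For (b), take $f\pi=P_{r,t-1}(x,\cdot)$ and average over $x$ with law $\pi$ and over $\omega$. The numerator averages to $\cH_{r,t}-\cH_{r,t-1}$, the middle term averages to at most $\delta$, and $\cD_{r,t}\leq\cD_{r,t-1}$. For (c), note that the bound $f\leq N$ is preserved in time. Summing \eqref{eq:diss} over $L$ steps, we get $\|\mu P_{r,r+L}-\pi\|_{\TV}^2\leq\log N/(c_\delta L)+(N+2)\delta$, and $\delta$ is arbitrary.
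\end{proof}

\begin{lemma}[{\bf Transience}]
\label{lem:trans}
$\mbox{}$
\begin{itemize}
\item[{\rm (a)}] Let $w\to\infty$. Call $u$ \emph{$w$-covered} if $X_r=X_{r'}$ for some $s_0\leq r\leq u\leq r'\leq T$ with $r'-r\geq w$. Under $\prob_\pi$, the expected number of $w$-covered times is $o(\log n)$.
\item[{\rm (b)}] If the degrees are bounded and {\rm(E2)} holds, then there is a $\lambda<1$ such that whp all entries of all products of $j$ matrices from $\{P_0,\dots,P_T\}$ are $O(\lambda^j+n^{-c})$, uniformly in $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\delta$ and an $\omega$ as in Lemma~\ref{lem:poinc}(a). Take a constant $c\leq c_\delta$ with $(1-c)^{-T}\leq n^{1/10}$. Call step $t$ \emph{bad} if $X_{t-1}\notin A_t$. Start from $X_r=v$, let $B_j$ be the number of bad steps in $(r,r+j]$, and let $f_j$ be the density with respect to $\pi$ of the measure $\expec^\omega[(1-c)^{B_j/2};X_{r+j}\in\cdot\,]$. Then $f_j=P_{r+j}(\chi f_{j-1})$, where $\chi=1$ on $A_{r+j}$ and $\chi=\sqrt{1-c}$ elsewhere. The total mass is at most $1$, so Lemma~\ref{lem:poinc}(a) gives $\|f_j\|^2\leq(1-c)\|f_{j-1}\|^2+2c$. Hence $\|f_j\|^2\leq(1-c)^j/\pi(v)+2$, and
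\[
\prob^\omega\big(X_{r+j}=v,\,B_j\leq j/2\mid X_r=v\big)\leq(1-c)^{-j/4}\sqrt{\pi(v)}\,\|f_j\|\leq(1-c)^{j/4}+O(n^{-1/5}).
\]
The sum of this bound over the intervals of length $j\geq w$ that contain a given $u$ is $o(1)$. It remains to consider the intervals in which more than half of the steps are bad. Their union has a subcover of multiplicity at most two, so its size is at most $8$ times the number of bad steps. This has expectation at most $8\delta T$, and $\delta$ is arbitrary.

(b) By (E2) and Cheeger's inequality, the restriction of $P_t$ to a set of at most $n^{1/100}$ vertices has top eigenvalue at most some $\lambda<1$. Its entries are non-negative, so its norm is at most $\lambda$. A function supported on one vertex has support smaller than $n^{1/100}$ during $c\log n$ steps. Its norm shrinks by a factor $\lambda$ in each of these steps, and does not increase afterwards.
\end{proof}


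\section{Regeneration at rewired edges}
\label{sec:regen}

A walk with backtracking may come back over a rewired edge. We show that a bounded number of attempts is nevertheless enough to leave the past behind. Call a fresh step $u$ a \emph{regeneration} if the walk crosses no edge meeting $F_u$ during $(u,T]$.

\begin{lemma}[{\bf Regenerations occur quickly}]
\label{lem:regen}
In regimes {\rm(II)} and {\rm(III)} there are $c>0$ and $\tau=o(\log n)$ with the following property. Fix $N$. Let $r=s_0$ in regime {\rm(II)}, and let $r\in[s_0,T-2N\tau]$ in regime {\rm(III)}. There are deterministic sets $U_i\subseteq(r+(2i-2)\tau,r+(2i-1)\tau]$, $i\in[1,N]$, such that, with $u_i$ the first fresh step in $U_i$,
\[
\prob_\mu(\text{some }u_i\text{ exists and is a regeneration})\geq1-(1-c)^N-o(1),
\]
uniformly in $r$ and in the initial distribution $\mu$.
\end{lemma}

\begin{proof}
Let $z$ be a uniform half-edge, and start a walk from $v(z)$ at time $u$. Let $\rho_u$ be the number of steps until it crosses an edge containing $z$ or $\eta(z)$, with $\rho_u=\infty$ if this does not happen by time $T$. Let $w\to\infty$ sufficiently slowly, with $w\leq s_0$. We will find $\tau\geq s_0$ and sets $U_i$ such that whp each $U_i$ contains a fresh step and, uniformly in $u\in\bigcup_iU_i$,
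\begin{equation}
\label{eq:escape}
\prob(\rho_u>w)\geq2c,\qquad\prob(w<\rho_u<\infty)=o(1).
\end{equation}

Suppose that this has been done. By Lemma~\ref{lem:conc}, whp \eqref{eq:escape} also holds given $\omega$, for all these $u$, with $c$ in place of $2c$. Let $E_i$ be the event that, for each $j\leq i$, $u_j$ exists and the walk crosses an edge meeting $F_{u_j}$ during $(u_j,u_j+w]$. Apply Lemma~\ref{lem:exchange} to $E_{i-1}\cap\{u_i=u\}$, with $\varphi$ the probability of being killed within $w$ steps, and sum over $u\in U_i$. The walk from $v(Z_u)$ is stationary, so it crosses an edge containing $b_u$ or $\eta(b_u)$ with probability at most $4T/\ell$. We get $\prob_\mu(E_i)\leq(1-c)\prob_\mu(E_{i-1})+o(1)$. In the same way, the probability that the first such crossing after $u_i$ occurs later than $u_i+w$ is $o(1)$. The lemma follows.

\emph{Regime {\rm(II)}.} Take $w$ with $w(1-\alpha_n)^{s_0}\to0$. For $u\geq s_0$, whp all edges at $v(z)$ at time $u$ are new, and so are the first $w$ edges crossed. Apply Lemma~\ref{lem:cycle} with the times $0,u+1,\dots,T$, the first step being the one from $\eta(z)$ to $z$. It shows that whp the $w$ steps after time $u$ trace out a tree, and that the walk never visits $v(\eta(z))$ unless this vertex is $v(z)$.

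Erase immediate backtracks from the path. The length of the reduced path increases with probability at least $\frac23$ at each step, so it stays positive with probability at least $\frac12$. On a tree this means that the walk does not return to $v(z)$. Given the path, $z$ is uniform among the half-edges of its first vertex, so the first half-edge used is neither $z$ nor $\eta(z)$ with probability at least $\frac13$. Hence $\prob(\rho_u>w)\geq\frac16-o(1)$.

Up to an event of probability $o(1)$, $w<\rho_u<\infty$ requires a visit to $v(z)$ at time $u+w$ or later. By Lemma~\ref{lem:trans}(a), the second part of \eqref{eq:escape} holds for all $u\geq s_0$ outside a deterministic set of size $o(\log n)$. Take $s_0\leq\tau=o(\log n)$ to be at least twice this size, and let $U_i$ consist of the remaining times in its interval. Given the past, each step crosses an edge rewired at that very moment with probability $\alpha_n$, and is fresh with probability at least $\alpha_n/2$. Since $\alpha_n|U_i|\to\infty$, whp $U_i$ contains a fresh step.

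\emph{Regime {\rm(III)}.} Take $\tau=s_0$, let $U_i$ be the whole interval, and take $w$ with $\alpha_nw^2\to0$ and $w=o(\alpha_n\tau^2)$. The second part of \eqref{eq:escape} follows from Lemma~\ref{lem:trans}(b). Let $p$ be the probability that the walk from $v$ on the \emph{frozen} graph $C_u$ does not return within $w$ steps. Decomposing according to the last visit to $v$ up to time $2w$, we get
\begin{equation}
\label{eq:lastexit}
1\leq p\sum_{j=0}^wP_u^j(v,v)+\sum_{j=w+1}^{2w}P_u^j(v,v).
\end{equation}
So whp $p$ is bounded away from $0$, uniformly in $v$. With probability at least $(1-\Delta\alpha_n)^T$, which is bounded away from $0$, all edges at $v(z)$ are old at time $u$. Except with probability $O(\alpha_nw^2)$, they stay old for $w$ more steps and the walk agrees with the frozen walk during these steps. In that case the walk can use $z$ or $\eta(z)$ only through $v(z)$. Treating the first step as in regime (II), we get the first part of \eqref{eq:escape}.

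It remains to find fresh steps. Let $G$ be the event that, for all $u\in[s_0,T]$, at least $\frac12\alpha_n\tau\ell$ half-edges $a$ have $C_u(a)\neq\eta(a)$. This event is $\Gamma_\eta$-invariant, and it holds whp by \eqref{eq:common} and Lemma~\ref{lem:conc}. Call step $u$ a \emph{candidate} if the edge of $\eta$ containing $a_u$ was not touched earlier. Given $G$ and $a_1,b_1,\dots,a_u$, the law of $\omega$ is invariant under the elements of $\Gamma_\eta$ that fix all previously touched edges pointwise. These act transitively on the other half-edges. So a candidate is fresh with conditional probability at least $\frac12\alpha_n\tau-O(T/\ell)\geq\frac13\alpha_n\tau$.

By Lemma~\ref{lem:trans}(b), for each $u$, whp $X_u$ is not within distance $1$ in $\eta$ of any $X_{u'}$ with $u'\leq u-w$. In that case the edge of $\eta$ containing $b_u$ is first touched during $(u-w,u]$. Hence whp at least $\tau/(2w)$ steps in $U_i$ touch some edge for the first time. Each such step is fresh or is a candidate. So $U_i$ contains no fresh step with probability at most $(1-\frac13\alpha_n\tau)^{\tau/(2w)}+o(1)=o(1)$.
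\end{proof}


\section{Additivity of entropy and closeness to stationarity}
\label{sec:add}

In this section the walk starts from $\pi$, and $s$, $r_j$ and $\Sigma_K$ are as in Section~\ref{sec:dec}.

\begin{lemma}[{\bf Tree-like structure}]
\label{lem:local}
In regimes {\rm(I)} and {\rm(II)}, for fixed $L$, $\cH_{r,r+L}\to\hh_L(\alpha)$ uniformly in $r\in[s_0,T]$. Consequently $\hh_L(\alpha)/L\to\hh(\alpha)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
In regime (I) we may take $r=0$, by stationarity. Explore from $X_0$ as follows. At time $t\in[1,L]$, reveal which of the known edges of $C_{t-1}$ are rewired. Then reveal, one by one, the unknown partners in $C_t$ of the half-edges at the vertices that the walk can occupy at time $t-1$. The indicators of rewiring of a bounded number of edges converge to independent Bernoulli$(\alpha)$ variables. By invariance under relabelling, a partner that is not at a discovered vertex is uniform among the half-edges of the undiscovered vertices. So the degree of its vertex converges in law to $D^*$.

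Until a newly revealed edge ends at a discovered vertex, the exploration therefore converges to that of the dynamic tree, and its degrees are tight. The first such edge closes a cycle. When the degrees involved are bounded, this cycle is traced with probability bounded away from $0$ by a walk that uses the times $1,\dots,t,t,\dots,1,1,\dots,t'$, for some $t'\leq t\leq L$. By Lemma~\ref{lem:cycle}, whp there is no such edge. The entropy of $P_{0,L}(X_0,\cdot)$ is a function of the exploration. It is at most $\expec[\sum_{t<L}\log d(X_t)\mid\omega,X_0]$, so it is uniformly integrable. This proves convergence. Subadditivity of $L\mapsto\hh_L(\alpha)$ follows from $\cH_{0,L+L'}\leq\cH_{0,L}+\cH_{L,L+L'}$.

In regime (II), Lemma~\ref{lem:oneshot} with $j=m$ shows that a uniform configuration can be obtained from $C_r$ by a relabelling that whp moves $o(n)$ half-edges. Applying it to all later configurations gives a process in regime (I). The two walks agree whp for $L$ steps and the degrees are bounded, so the entropies differ by $o(1)$.
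\end{proof}

Fix $K$ with $r_K\leq T$, and a window length $w<L$. A \emph{marker} for $j\in[1,K-1]$ is a free edge that the path $X_{[s,r_K]}$ crosses an odd number of times, and only during $(r_j-w,r_j]$.

\begin{lemma}[{\bf Most blocks have a marker}]
\label{lem:marker}
We can choose $1\ll w\ll L\ll\log n$ such that, uniformly in $K$, the expected number of $j$ without a marker is $o(\log n/L)$. In regimes {\rm(I)} and {\rm(II)} we can arrange that also $\cH_{r,r+L}/L\to\hh(\alpha)$ uniformly in $r\in[s_0,T]$.
\end{lemma}

\begin{proof}
In regime (III), the edge crossed at a regeneration is new and is crossed exactly once. Whp all new edges crossed are free. So it suffices to apply Lemma~\ref{lem:regen} with $w=2N\tau$, where $N\to\infty$ slowly, and to take any $L$ with $w\ll L\ll\log n$.

In regimes (I) and (II), let $w\to\infty$ so slowly that $w^2=o(\log n)$, that Lemma~\ref{lem:local} holds uniformly in $L\leq w^2$, and, in regime (II), that $w(1-\alpha_n)^{s_0}\to0$. For each $j$, whp all edges crossed during $(r_j-w,r_j]$ are then free. Let $S$ be the set of vertices visited during $[s,r_j-w]$, and suppose that the walk avoids $S$ during $[r_j,r_K]$. Then it passes between $S$ and $S^c$ an odd number of times, and the edges between $S$ and $S^c$ are crossed only during the window. One of them is crossed an odd number of times, and is a marker if it is free.

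If instead the walk returns to $S$, then all times in the window are $w$-covered. By Lemma~\ref{lem:trans}(a), the expected number of such $j$ is at most $\theta_n\log n/w$, where $\theta_n\to0$ does not depend on $L$. Choose $L$ with $w\ll L\leq w^2$ and $\theta_nL/w\to0$.
\end{proof}

We fix this choice of $w$ and $L$.

\begin{lemma}[{\bf Information carried by the blocks}]
\label{lem:blocks}
We have $cL\leq\cH_{r_{j-1},r_j}\leq L/c$ whenever $r_j\leq T$, with $c$ not depending on $M$. Moreover, for every $\varepsilon>0$ and every $K=K_n$ with $r_K\leq T$, whp
\begin{equation}
\label{eq:info}
-\log P_{s,r_K}(X_s,X_{r_K})\leq\Sigma_K+\varepsilon\log n .
\end{equation}
\end{lemma}

\begin{proof}
We have $-\log P_{r,t}(X_r,X_t)\leq\sum_{u=r}^{t-1}\log d(X_u)$. This gives the upper bound. It also shows that whp $P_{r,t}(X_r,X_t)\geq n^{-1/2}$ when $t-r\leq L$, so that $\cD_{r,t}\to1$. The lower bound now follows from Lemma~\ref{lem:poinc}(b) with $\delta=\frac18$.

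Put $J_j=-L^{-1}\log P_{r_{j-1},r_j}(X_{r_{j-1}},X_{r_j})$. The left-hand side of \eqref{eq:info} is at most $L\sum_{j\leq K}J_j$, and $\expec(J_j^2)=O(1)$. Fix $N$ and put $J'_j=J_j\wedge N$. Given $\omega$, the law of $X_{r_i}$ weighted by $1+J_i'$ and normalised is at most $(1+N)\pi$. By the Markov property and Lemma~\ref{lem:poinc}(c), the covariance of $J'_i$ and $J'_j$ given $\omega$ tends to $0$ in probability, uniformly in $|i-j|\geq2$. So $\sum_j(J'_j-\expec[J'_j\mid\omega])$ is $o(T/L)$ in probability. The truncation changes the sum by $O(K/N)$ in expectation, and $N$ is arbitrary. Finally, by Lemma~\ref{lem:conc}, whp $L\sum_j\expec[J_j\mid\omega]=\Sigma_K+o(1)$.
\end{proof}

\begin{lemma}[{\bf Entropy is almost additive}]
\label{lem:additive}
Fix $\gamma>0$. If $r_K\leq T$ and $\Sigma_K\leq(1-\gamma)\log n$, then $\cH_{s,r_K}=\Sigma_K-o(\log n)$.
\end{lemma}

\begin{proof}
Put $t=r_K$. Given $(\omega,X_s,X_t)$, let $X'$ be an independent copy of the path $X_{[s,t]}$, including the half-edges used. Let $B$ be the event that a free edge lies on a cycle in the union of the two traces. We first show that $\prob(B)=o(1)$.

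Given $\omega$, a pair of paths $\xi,\xi'$ from $x$ to $y$ has probability
\[
\frac{\pi(x)q(\xi)q(\xi')}{P_{s,t}(x,y)}=\frac{d(y)}{d(x)P_{s,t}(x,y)}\,\pi(x)q(\xi)q(\overleftarrow{\xi'}),
\]
where $\overleftarrow{\xi'}$ is the reversal of $\xi'$. By \eqref{eq:info} and \eqref{eq:moments}, whp $P_{s,t}(X_s,X_t)\geq n^{-1+\gamma/2}$ and $d(X_t)\leq n^{\gamma/4}$. The fraction on the right is then at most $n^{1-\gamma/4}$. The remaining factor is the probability of the concatenated path for the walk that uses the times $s+1,\dots,t,t,\dots,s+1$. By Lemma~\ref{lem:cycle},
\[
\prob(B)\leq o(1)+n^{1-\gamma/4}\,O\big((\log n)^{10}/n\big)=o(1).
\]

The last term in \eqref{eq:decomp} equals $\cH(X_{r_1},\dots,X_{r_{K-1}}\mid X',\omega)$. We bound it by giving a short description of these positions to someone who knows $X'$ and $\omega$. On $B$, put $\mathcal J=\varnothing$. Otherwise let $\mathcal J$ be the set of $j$ that have a marker, and choose a marker $e_j$ for each of them. Each $e_j$ is a bridge in the union of the traces. It is crossed an odd number of times, so it separates $X_s$ from $X_t$. Hence $X'$ also crosses all the $e_j$, and its first crossings occur in the same order and in the same direction as those of $X$. The description consists of:
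\begin{enumerate}
\item the set $\mathcal J$ and, for each $j\in\mathcal J$, the step at which $X$ first crosses $e_j$;
\item the set of steps at which $X'$ first crosses one of the $e_j$;
\item the position of $a_u$ in a fixed ordering of $H(X_{u-1})$, for the steps $u\in(r_j-w,r_j]$ with $j\in\mathcal J$ and the steps $u\in(r_{j-1},r_j]$ with $j\in[1,K-1]\setminus\mathcal J$.
\end{enumerate}
For $j\in\mathcal J$, items 1 and 2 give the position of $X$ at a known time in the window, and item 3 then gives $X_{r_j}$. For $j\notin\mathcal J$, item 3 gives $X_{r_j}$ from $X_{r_{j-1}}$.

Items 1 and 2 take at most $(w+1)^K(eL)^K=n^{o(1)}$ values. By Lemma~\ref{lem:marker}, the expected number of steps listed in item 3 is $o(\log n)$. With a prefix code, a listed step $u$ costs $O(1+\log d(X_{u-1}))$. By Cauchy--Schwarz and \eqref{eq:moments}, the expected total cost is $o(\log n)$.
\end{proof}

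We can now prove Proposition~\ref{prop:key}. Let $t_n$ be the first $r_K$ with $\Sigma_K\geq\log n$. By Lemma~\ref{lem:blocks}, $t_n=\Theta(\log n)$, and $t_n\leq T/3$ if $M$ is large enough. In regimes (I) and (II), Lemmas~\ref{lem:marker} and~\ref{lem:blocks} give $\hh(\alpha)\in(0,\infty)$ and $t_n=[1+o(1)]\log n/\hh(\alpha)$.

\begin{proof}[$\bullet$ Proof of \eqref{eq:keylow}]
Let $K$ be maximal with $r_K\leq t_-$. By Lemma~\ref{lem:blocks}, $\Sigma_K\leq\log n+O(L)-c\beta t_n\leq(1-3\gamma)\log n$ for some $\gamma>0$. Apply \eqref{eq:info} with $\varepsilon=\gamma$. The remaining steps, fewer than $L$ in number, whp contribute a factor of at least $n^{-\gamma}$.
\end{proof}

\begin{proof}[$\bullet$ Proof of \eqref{eq:keyup}]
The function $t\mapsto\cH_{s,t}$ is non-decreasing and bounded by $\log n$. Since $\gamma$ is arbitrary in Lemma~\ref{lem:additive}, we have $\cH_{s,t_n}=[1-o(1)]\log n$. Summing Lemma~\ref{lem:poinc}(b) over $t\in(t_n,t_+]$, we get
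\[
\cD_{s,t_+}^2\leq4\delta+\frac{\log n-\cH_{s,t_n}}{c_\delta(t_+-t_n)}=4\delta+o(1),
\]
and $\delta$ is arbitrary.
\end{proof}


\section{Arbitrary initial conditions}
\label{sec:worst}

\begin{proposition}[{\bf Cutoff from a given vertex}]
\label{prop:given}
In regimes {\rm(II)} and {\rm(III)} there is a $t_n$ as in Proposition~{\rm\ref{prop:key}} such that, for every $\beta\in(0,1)$ and some $\gamma>0$, uniformly in $x$,
\[
\prob_x\big(P_{0,t_-}(x,X_{t_-})<n^{-1+\gamma}\big)=o(1),\qquad\expec\,\cD_x^\omega(t_+)=o(1).
\]
\end{proposition}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:regen}, and apply Proposition~\ref{prop:key} with $s_0+\tau\ll s\ll\log n$. Fix $N$, and let $u_1,\dots,u_N\leq s$ be as in Lemma~\ref{lem:regen} with $r=s_0$. Terms involving a $u_i$ that does not exist are read as $0$. Suppose that $\varphi_u$ takes values in $[0,1]$ and that $\varphi_u(v,P^F)\leq\psi_u(v,\omega)$ for all $F$. By Lemma~\ref{lem:exchange} and the independence of $Z_u$,
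\begin{equation}
\label{eq:transfer}
\expec_x\,\varphi_{u_i}\big(X_{u_i},P^{F_{u_i}}\big)\leq\expec\max_{u\leq s}\sum_v\pi(v)\psi_u(v,\omega)+o(1).
\end{equation}

For the first claim, put $t=t_-$ and take $\gamma$ from \eqref{eq:keylow}. Let $\varphi_u(v,P^F)$ be the mass that $P^F_{u,t}(v,\cdot)$ puts on its atoms smaller than $n^{-1+\gamma/3}$. Since $P^F\leq P$, we may take
\[
\psi_u(v,\omega)=P_{u,t}\big(v,\{y\colon P_{u,t}(v,y)<n^{-1+\gamma/2}\}\big)+n^{-\gamma/6}.
\]
We have $P_{u,t}(X_u,X_t)\geq\Delta^{-s}P_{s,t}(X_s,X_t)$ and $\Delta^s=n^{o(1)}$. So \eqref{eq:keylow} shows that \eqref{eq:transfer} is $o(1)$. Hence, outside an event of probability $o(1)$, if $u_i$ is a regeneration, then
\[
P_{0,t}(x,X_t)\geq\Delta^{-s}P^{F_{u_i}}_{u_i,t}(X_{u_i},X_t)\geq n^{-1+\gamma/4}.
\]
Since $N$ is arbitrary, the first claim follows with $\gamma/4$ in place of $\gamma$.

For the second claim, put $t=\lfloor(1+\beta/2)t_n\rfloor$ and
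\[
\varphi_u(v,P^F)=\sum_y\big[P^F_{u,t}(v,y)-\pi(y)\big]_+,\qquad\psi_u(v,\omega)=\|P_{u,t}(v,\cdot)-\pi\|_{\TV}.
\]
By convexity, the maximum in \eqref{eq:transfer} is attained at $u=s$. So \eqref{eq:keyup} shows that \eqref{eq:transfer} is $o(1)$. Now
\[
P_{0,t}(x,y)\leq\prob_x^\omega(X_t=y,\text{ no }u_i\text{ is a regeneration})+\sum_{i=1}^N\expec_x^\omega\big[P^{F_{u_i}}_{u_i,t}(X_{u_i},y)\big],
\]
and therefore
\[
\expec\sum_y\big[P_{0,t}(x,y)-N\pi(y)\big]_+\leq(1-c)^N+o(1).
\]
The sum on the left bounds the distance from $P_{0,t}(x,\cdot)$ to a probability measure that is at most $(N+1)\pi$. By Lemma~\ref{lem:poinc}(c), $\expec\,\cD^\omega_x(t_+)\leq(1-c)^N+o(1)$. Let $N\to\infty$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:worst}(a)]
This follows from Proposition~\ref{prop:given} in the same way as Theorem~\ref{thm:main} follows from Proposition~\ref{prop:key}.
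\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:worst}(b)]
Fix a vertex $x_0$, and let $t_n$ be a median of $\tmix(\frac12;\omega,x_0)$. By Lemma~\ref{lem:expansion}, every subsequence has a further subsequence in regime (II) or (III), and we may work along the latter. By Proposition~\ref{prop:given}, $t_n=\Theta(\log n)$ and $\tmix(\frac12;\omega,x_0)/t_n\to1$ in probability. So it suffices to show that, in probability,
\begin{equation}
\label{eq:ratio}
\max_x\Big|\frac{\tmix(\varepsilon;\omega,x)}{\tmix(\frac12;\omega,x_0)}-1\Big|\longrightarrow0 .
\end{equation}

Condition on the trajectory up to time $r=\lceil\sqrt{\log n}\,\rceil$, and put $\mu_x=P_{0,r}(x,\cdot)$. By Lemma~\ref{lem:trans}(b), Markov's inequality and a diagonal argument, we may discard a set of histories of probability $o(1)$ and assume two things. First, $\mu_x(y)\leq\theta\coloneqq e^{-c\sqrt{\log n}}$ for all $x,y$. Second, (E1) and (E2) hold under the conditional law. Along any sequence of such histories, the process started from $C_r$ is again in regime (II) or (III). Let $t'_\pm$ be the times that Proposition~\ref{prop:given} gives for it, and put
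\[
\Phi_x^\pm\coloneqq\|\mu_xP_{r,r+t'_\pm}-\pi\|_{\TV}=\cD^\omega_x(r+t_\pm').
\]
Uniformly in $x$, the conditional mean of $\Phi^+_x$ is $o(1)$, by convexity. That of $\Phi^-_x$ is $1-o(1)$, because $\mu_x$ is supported on $n^{o(1)}$ vertices, from each of which most of the mass goes to at most $n^{1-\gamma}$ vertices.

Apply Lemma~\ref{lem:conc} to the process started from $C_r$. For $m_a$ take the quenched probability that the walk from $\mu_x$ crosses an edge containing $a$. The bound $\mu(y)\leq\theta d(y)$ is preserved by every $P_t$, so $m_a\leq2T\theta$. Also $\sum_am_a\leq2T$. We may thus take $\kappa=4T^2\theta$, and $\Phi_x^\pm$ deviates from its conditional mean by more than a fixed amount with probability $o(1/n)$. A union bound gives $\max_x\Phi^+_x\to0$ and $\min_x\Phi_x^-\to1$. Since $\beta$ is arbitrary, \eqref{eq:ratio} follows.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:worst}(c)]
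Any $j\leq1/\alpha_n$ given edges of $\eta$ all stay old for $t$ steps with probability at least $(1-j\alpha_n)^t$. For the first claim, choose $\eta$ and $x$ such that the component of $x$ has at most two vertices, and apply this with $j=\Delta$.

For the second claim, take a 3-edge-connected cubic expander $G$ on $n'$ vertices (a random cubic graph will do) and a vertex $x$. Choose $t=\Theta(\log n')$ such that the walk on $G$ is within $o(1)$ of uniform at time $t$. Take a binary tree of depth $\lfloor\frac12\log_2n'\rfloor$. Replace each of its edges by a path of the same constant length, so that the depth exceeds $2t$, and then triple each edge. Identify the root with $x$, and the leaves with distinct other vertices of $G$ that the walk on $G$ from $x$ hits by time $t$ with probability $o(1)$. A random choice of vertices has this property. Call the resulting graph $\eta$.

The graph $\eta$ is 3-edge-connected, has degrees in $[3,9]$, and has $n=n'+O(\sqrt{n'})$ vertices. For any function $g$, the value of $g^2$ at a branch point is at most $\frac34$ times the sum of $g^2$ over its two children in the binary tree, plus a constant times the energy of $g$ on the paths to them. Summing, we find that on the stretched tree
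\[
\sum_{v}g(v)^2=O\Big(\sum_{\{u,v\}}(g(u)-g(v))^2+\sum_{v\text{ leaf}}g(v)^2\Big).
\]
Taking $g=f-\text{constant}$ and $g=|f|$ extends the spectral gaps of $G$ at $1$ and at $-1$ to $\eta$. So $\eta$ is an expander.

Consider the walk from $x$ on the frozen graph $\eta$. By \eqref{eq:lastexit} with $w=t$, with probability at least $c$ it enters $G$ and avoids $x$ and the leaves for $t$ steps. The conductance between the root and the leaves is bounded below, so with probability at least $c$ it enters the tree and stays there for $2t$ steps. Let $m_1(\omega)$ and $m_2(\omega)$ be the total probabilities of the paths of these two kinds whose edges are all old at time $2t$. Then
\[
\cD^\omega_x(t)\leq1-m_1+o(1),\qquad\cD_x^\omega(2t)\geq m_2-o(1).
\]
If $\alpha_n(\log n)^2=O(1)$, then $\expec(m_1m_2)\geq c^2(1-3t\alpha_n)^{2t}$ is bounded away from $0$. The claim follows.
\end{proof}


\section{The entropy rate}
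\label{sec:rate}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:rate} for general degrees]
Let $\alpha^{(i)}\to\alpha$. By Theorem~\ref{thm:main}, we can choose $n_i\uparrow\infty$ and $k$ such that $\alpha_{n_i}$ is within $1/i$ of $\alpha^{(i)}$, and $\tmix(\frac12;\omega,x)/\log n_i$ is within $1/i$ of $1/\hh(\alpha^{(i)})$ with probability at least $1-1/i$. Applying Theorem~\ref{thm:main} along $(n_i)$, we get $\hh(\alpha^{(i)})\to\hh(\alpha)$.

If $\alpha=1$, then each step on the dynamic tree leads to a new vertex, and the endpoint determines the path. So $\hh_t(1)=t\,\expec(\log D^*)$. If $\alpha<1$, then with positive probability several paths of length $2$ return to the root. So $2\hh(\alpha)\leq\hh_2(\alpha)<2\,\expec(\log D^*)$.
\end{proof}

From now on $D=d\geq3$. Let $Y$ be the simple random walk on the static $d$-regular tree $\mathbb T$, started at the root. For an edge $e$ and $s\geq0$, let $O_{e,s}$ be the side of $e$ on which $Y_s$ lies. Let $\Xi$ contain each pair $(e,s)$ independently with probability $\alpha$, independently of $Y$. Put $O_{<t}\coloneqq(O_{e,s})_{(e,s)\in\Xi,\,s<t}$.

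\begin{lemma}[{\bf Rewiring is observation}]
\label{lem:observe}
$\hh_t(\alpha)=\cH(Y_t,O_{<t}\mid\Xi)=\hh_t(0)+\cH(O_{<t}\mid Y_t,\Xi)$.
\end{lemma}

\begin{proof}
Every component of $\cT_s$ is a copy of $\mathbb T$. For $s\geq1$ it contains exactly one of the pieces into which $\cT_{s-1}$ was cut. Identify $\cT_0$ with $\mathbb T$. Inductively, identify each component of $\cT_s$ with $\mathbb T$ by extending the identification already made on its piece. Let $Y_s$ be the image of $\tilde X_s$. Put $(e,s)$ in $\Xi$ when $e$ is the image of an edge, in the component of $\cT_s$ that contains $\tilde X_s$, that is cut at time $s+1$. Given the past, these cuts are independent Bernoulli$(\alpha)$, and the next step of $Y$ is uniform. So $(Y,\Xi)$ has the required law.

The identifications give a bijection between paths of length $t$ on the dynamic tree and on $\mathbb T$. Distinct components never merge. So a path ends at $\tilde X_t$ exactly when its image ends at $Y_t$ and is on the same side of $e$ as $Y_s$ at time $s$, for all $(e,s)\in\Xi$ with $s<t$. Hence the conditional probability of the realised value of $\tilde X_t$ given the forests equals that of $(Y_t,O_{<t})$ given $\Xi$. Take logarithms and expectations.
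\end{proof}

\begin{proof}[$\bullet$ Proof of monotonicity and concavity]
Only finitely many pairs $(e,s)$ matter up to time $t$. The function $A\mapsto\cH(Y_t,(O_{e,s})_{(e,s)\in A})$ is non-decreasing and submodular. Its multilinear extension therefore has non-negative first derivatives and non-positive second derivatives. So $\hh_t$ is non-decreasing and concave, and so is $\hh$. Since $\hh(\alpha)<\hh(1)$ for all $\alpha<1$, concavity forces $\hh$ to be strictly increasing. Finally, $Y_t$ is uniform given its distance $|Y_t|$ from the root, and $|Y_t|/t\to\nu\coloneqq(d-2)/d$. This gives the value of $\hh(0)$.
\end{proof}

Put $w=\lceil\alpha^{-1/3}\rceil$ and $L=w^2$. The process $|Y_s|$ is a nearest-neighbour walk with drift $\nu$, reflected at $0$. Its number of visits to $0$ has exponential tails, and so has $|Y_s|-\min_{u\geq s}|Y_u|$, uniformly in $s$.

\begin{proof}[$\bullet$ Proof of the upper bound in \eqref{eq:twothirds}]
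Let $\mathcal Z=(\lfloor|Y_{jL}|/w\rfloor)_{j\leq t/L}$. Its increments are integers with bounded variance, so $\cH(\mathcal Z)=O(t/L)$. Hence
\begin{equation}
\label{eq:ratesum}
\cH(O_{<t}\mid Y_t,\Xi)\leq O(t/L)+\alpha\sum_{s<t}\sum_e\cH(O_{e,s}\mid Y_t,\mathcal Z).
\end{equation}
Fix $s$ and put $j=\lfloor s/L\rfloor$. Let $\Lambda$ be the geodesic from the root to $Y_t$, and let $\hat Y$ be the vertex on $\Lambda$ whose depth is closest to $w\lfloor|Y_{jL}|/w\rfloor+\nu(s-jL)$. The path from $\hat Y$ to $Y_s$ has $I$ edges on $\Lambda$, followed by $J$ edges off $\Lambda$. Since $J\leq|Y_s|-\min_{u\geq s}|Y_u|$, we have $\expec(J^2)=O(1)$ and $\expec(I^2)=O(w^2)$.

Given $(Y_t,\mathcal Z)$, knowing $O_{e,s}$ is the same as knowing whether $e$ lies on this path. Let $q_e$ be the conditional probability that it does. The corresponding entropy is at most $q_e(1-\log q_e)\leq q_e\log(1/\rho_e)+\rho_e$, for any $\rho_e>0$. Take $\rho_e=\exp(-i/w)(2d)^{-i'}$, where the path from $\hat Y$ up to and including $e$ has $i$ edges on $\Lambda$ and $i'$ edges off $\Lambda$. Then $\sum_e\rho_e=O(w)$, and
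\[
\expec\sum_eq_e\log(1/\rho_e)\leq\expec\big[(I+J)I/w+J^2\log(2d)\big]=O(w).
\]
So \eqref{eq:ratesum} is $O(t/w^2+\alpha wt)=O(\alpha^{2/3}t)$.
\end{proof}

\begin{proof}[$\bullet$ Proof of the lower bound in \eqref{eq:twothirds}]
By strict monotonicity, we may assume that $\alpha$ is small. Conditioning on $Y_L,Y_{2L},\dots$ can only reduce entropy, and it makes the blocks independent. By Lemma~\ref{lem:observe} and the homogeneity of $\mathbb T$,
\[
\hh(\alpha)-\hh(0)\geq L^{-1}\,\cH(O_{<L}\mid Y_L,\Xi).
\]
It suffices to bound the last entropy away from $0$.

With probability at least $c$, $|Y_L|$ takes a value $r$ with $|r-\nu L|\leq w$. Fix such an $r$ and $s\in[L/3,2L/3]$. By the local central limit theorem, $\prob(|Y_L|=r)=O(1/w)$, while each of the events
\[
\big\{|Y_L|=r,\ |Y_s|\leq\nu s-2w\big\},\qquad\big\{|Y_L|=r,\ \min\nolimits_{u\geq s}|Y_u|\geq\nu s+2w\big\}
\]
has probability at least $c/w$. For the second event, require $|Y_s|-\nu s\in[3w,4w]$, and note that a later descent by $w$ has probability exponentially small in $w$. By symmetry, conditioning the radial process on $Y_L$ is the same as conditioning it on $|Y_L|$. So both events have probability at least $c$ given $Y_L$.

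Let $e$ be an edge on the geodesic to $Y_L$ whose depth is within $w$ of $\nu s$. On the two events, $Y_s$ lies on opposite sides of $e$. So $O_{e,s}$ has entropy at least $c$ given the value of $Y_L$. There are at least $cw^3\geq c/\alpha$ such pairs $(e,s)$, and $\Xi$ contains one of them with probability bounded away from $0$. This completes the proof.
\end{proof}


\end{document}
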